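\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\allowdisplaybreaks

\title[Ground states of the conformal wave equation]{Ground states of the conformal wave equation on spheres and a sharp Sobolev inequality in Lorentzian signature}
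\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $2\pi$-periodic solutions of the nonlinear Klein-Gordon equation with conformal mass on $\bS^N$, up to and including the critical exponent $\frac{2(N+1)}{N-1}$. For $N=2,3$ and a focusing power we determine all ground states. They are constant below the critical exponent, and they are the conformal images of the constant solutions at the critical exponent. This follows from a sharp Sobolev inequality for the wave operator, which we prove together with all cases of equality. It also gives the best constant and the optimizers in a Hardy-Littlewood-Sobolev inequality on Minkowski space. In every dimension $N\ge2$ we show that ground states exist at the critical exponent, and that they depend on time if $N\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with real-valued solutions of the equation
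\begin{equation}\label{eq:main}
 \partial_{tt}u-\Delta u+\rho^2u=\pm|u|^{p-2}u,\qquad x\in\bS^N,\quad t\in\bS^1=\R/2\pi\Z,
\end{equation}
where $N\ge2$, $\rho:=\frac{N-1}{2}$ and $p>2$. We call the upper sign focusing and the lower sign defocusing. The operator $L:=\partial_{tt}-\Delta+\rho^2$ is the conformal wave operator of the Lorentzian manifold $X:=\bS^N\times\bS^1$, and \eqref{eq:main} is conformally invariant if $p$ equals
$$
 p_*:=\frac{2(N+1)}{N-1},\qquad\text{with dual exponent}\qquad r_*:=\frac{2(N+1)}{N+3}.
$$
For $N=3$ this is the cubic conformal wave equation. If $N$ is odd, the kernel of $L$ has infinite dimension.

Mandel and Weth \cite[Theorem 1.8]{MW} proved that the focusing equation has a ground state if $N$ is odd and $2<p<p_*$, and they allowed a degenerate weight in front of the nonlinearity. Their result leads to two basic questions. Do ground states exist for $p=p_*$, and what are they? For the corresponding elliptic equation on a sphere, both questions are answered by sharp Sobolev inequalities \cite{Aubin,Talenti,Lieb,BVV,Beckner}. The usual proofs of these inequalities rely on rearrangement, on the maximum principle or on the positivity of a quadratic form, and none of these is available for $L$. In this paper we answer the first question in all dimensions, and the second one for the focusing equation in dimensions $N=2,3$.

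To state the results, we equip $X$ with its invariant probability measure $dz$. We write $\|\cdot\|_p$ for the norm of $L^p(X)$ and $\skp{f}{g}=\int_Xf\bar g\,dz$.

\begin{defn}
A {\em weak solution} of \eqref{eq:main} is a real function $u\in L^p(X)$ which solves \eqref{eq:main} in the sense of distributions. A {\em ground state} is a weak solution which minimizes the energy $(\frac12-\frac1p)\|u\|_p^p$ among all nontrivial weak solutions.
\end{defn}

In the range treated in \cite{MW}, this is equivalent to the definition given there. We identify $z=(x,t)\in X$ with $(x,\cos t,\sin t)\in\R^{N+3}$. Then $X$ lies in the null cone of the bilinear form $[\cdot,\cdot]$ of signature $(N+1,2)$ determined by
$$
 [z,z']=x\cdot x'-\cos(t-t').
$$
Let $G=O(N+1,2)$ be the group of this form. Using the Euclidean norm of $\R^{N+3}$, we put
$$
 \Omega_\gamma(z):=\frac{\sqrt2}{|\gamma z|}\qquad\text{for }\gamma\in G,\ z\in X.
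$$
These functions form a family of dimension $2(N+1)$. It contains, for $\beta\in\R$, the function
$$
 \bigl(1+x_1\cos t\,\sinh2\beta+(x_1^2+\cos^2t)\sinh^2\beta\bigr)^{-1/2}.
$$
Our first main result is the following classification. No symmetry is assumed.

\begin{thm}\label{thm:class}
Let $N\in\{2,3\}$, and consider the focusing equation \eqref{eq:main}.
\begin{itemize}
\item[(i)] If $2<p<p_*$, the ground states are precisely the two constants $\pm\rho^{2/(p-2)}$.
\item[(ii)] If $p=p_*$, the ground states are precisely the functions $\pm(\rho\,\Omega_\gamma)^{\rho}$ with $\gamma\in G$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:class} is a consequence of a sharp inequality. For $k\in\N_0$ and $l\in\Z$, let $H_{k,l}$ be the space of functions $Y(x)e^{ilt}$, where $Y$ is a spherical harmonic of degree $k$. On this space $L$ acts as multiplication by $(k+\rho)^2-l^2$. We write $h_{k,l}$ for the component of $h$ in $H_{k,l}$, and we set
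$$
 \cR^r:=\{h\in L^r(X,\R)\::\:h_{k,l}=0\text{ whenever }|l|=k+\rho\}.
$$
This is the closure of $L(C^\infty(X,\R))$ in $L^r(X)$. By Lemma~\ref{lem:K} below, the indefinite quadratic form
$$
 B(h):=\skp{L^{-1}h}{h}=\sum_{|l|\ne k+\rho}\frac{\|h_{k,l}\|_2^2}{(k+\rho)^2-l^2}
$$
extends continuously from $\cR^2$ to $\cR^{r_*}$.

\begin{thm}\label{thm:sharp}
Let $N\in\{2,3\}$. Then
\begin{equation}\label{eq:sharp}
 \rho^2B(h)\le\|h\|_{r_*}^2\qquad\text{for all }h\in\cR^{r_*},
\end{equation}
with equality if and only if $h=c\,\Omega_\gamma^{\rho+2}$ for some $c\in\R$ and $\gamma\in G$.
\end{thm}

For $N=3$, for instance, every real $u\in C^\infty(\bS^3\times\bS^1)$ satisfies
$$
 \int_X\bigl(|\nabla u|^2-u_t^2+u^2\bigr)\,dz\le\Bigl(\int_X|u_{tt}-\Delta u+u|^{4/3}\,dz\Bigr)^{3/2}.
$$
On Minkowski space $\R^N\times\R$, with points $Y=(y,s)$ and $q(Y):=|y|^2-s^2$, we obtain a Lorentzian counterpart of Lieb's theorem \cite{Lieb}. Let
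$$
 \Omega(y,s):=2\bigl(1+(s+|y|)^2\bigr)^{-1/2}\bigl(1+(s-|y|)^2\bigr)^{-1/2}.
$$
By a {\em similarity} we mean a composition of translations, dilations and Lorentz transformations.

\begin{cor}\label{cor:flat}
For real $f\in L^{6/5}(\R^2\times\R)$ and $f\in L^{4/3}(\R^3\times\R)$, respectively, we have
\begin{align}
 \iint\frac{f(Y)f(Y')}{|q(Y-Y')|^{1/2}}\,dY\,dY'&\le\Bigl(\frac{256}{\pi}\Bigr)^{1/3}\|f\|_{L^{6/5}}^2,\label{eq:flat2}\\
 \iint f(Y)f(Y')\,\delta\bigl(q(Y-Y')\bigr)\,dY\,dY'&\le\Bigl(\frac8\pi\Bigr)^{1/2}\|f\|_{L^{4/3}}^2.\label{eq:flat3}
\end{align}
Equality holds if and only if $f=c\,\Omega^{\frac{N+3}{2}}\circ\Lambda$ for some $c\in\R$ and some similarity $\Lambda$.
\end{cor}

If $v$ is the retarded solution of $v_{ss}-\Delta v=f$ in $\R^3\times\R$, then \eqref{eq:flat3} reads $\int fv\le(2\pi^3)^{-1/2}\|f\|_{L^{4/3}}^2$. So it is the sharp bound for the quadratic form behind the $L^{4/3}$--$L^4$ estimate of Strichartz \cite{Str70}. The function $\Omega$ is the classical solution of $u_{ss}-\Delta u=u^3$ known from \cite{Castell,DFF}.

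Our last result covers all dimensions and both signs. It also shows that the restriction on $N$ in Theorem~\ref{thm:class} is necessary.

\begin{thm}\label{thm:exist}
Let $N\ge2$ and $2<p\le p_*$. Then \eqref{eq:main} has a ground state for either sign. If $N\ge4$, no ground state is independent of $t$.
\end{thm}

\begin{rem}
(i) The case $p=p_*$ lies outside the framework of \cite{MW}. The space $E^+$ used there, which is the form domain of the positive part of $L$, is not even contained in $L^{p_*}(X)$. Indeed, let $h$ be the heat kernel of $\Delta+\partial_{tt}$ at time $\lambda^{-2}$, with $\lambda$ large. Then $\|h\|_{r_*}^2\lesssim\lambda^{N-1}$, whereas the square of its norm in the dual of $E^+$ is at least a constant times
$$
 \sum_{k\le\lambda}\ \sum_{|l|<k+\rho}\frac{k^{N-1}}{(k+\rho)^2-l^2}\gtrsim\lambda^{N-1}\log\lambda .
$$
Thus $B$ is bounded only because its positive and negative parts cancel.

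(ii) Theorem~\ref{thm:class}(ii) is a Lorentzian analogue of the solution of the Yamabe problem on the round sphere. Among the metrics which are conformal to $g=g_{\bS^N}-dt^2$ and have the same constant scalar curvature, $g$ and its conformal images have the least volume.

(iii) Since $B$ is indefinite, \eqref{eq:sharp} does not determine the operator norm of $L^{-1}$. We also do not identify the ground states for $N\ge4$ or for the defocusing sign, and we do not treat nonconstant weights.
\end{rem}

We end with a discussion of earlier work and of the method. The variational study of periodic solutions of wave equations began with Rabinowitz \cite{Rab}, and the dual method which we use is due to Brezis, Coron and Nirenberg \cite{BCN}. Subcritical problems on spheres were treated by Zhou \cite{Zhou} and in \cite{MW}. For the cubic conformal equation on $\bS^3$, periodic solutions in symmetry classes were constructed at small amplitude in \cite{CS,BLS}, and at large amplitude with computer assistance in \cite{FM}. The Lorentzian Yamabe equation on globally hyperbolic spacetimes is studied in \cite{Ginoux}. For {\em free} waves in two and three space dimensions, sharp Strichartz inequalities were found by Foschi \cite{Foschi}, see also Negro \cite{Negro}, and Ramos \cite{Ramos} proved that maximizers exist in all dimensions. We know of no earlier determination of the constants in \eqref{eq:sharp}--\eqref{eq:flat3}, and of no earlier existence result for ground states with $p=p_*$.

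The proof of Theorem~\ref{thm:sharp} has three steps. First we cut $X$ along a light cone into two halves of equal mass, and we extend each half by the map $z\mapsto-z$. This removes the constraints coming from $\ker L$. In elliptic problems, reflections of this kind were used by Lopes and Mari\c{s} \cite{LM} and by Frank and Lieb \cite{FL10}. Next we use the second variation argument of Frank and Lieb \cite{FL12}, with a centering in the manner of Hersch \cite{Hersch} and the subcritical approximation of Hang and Wang \cite{HW}. In those papers the argument ends with a comparison of eigenvalues, which is false here (Remark~\ref{rem:FL}). What survives is that, at a maximizer, $B$ is dominated by another form $Q$, and $Q$ can be estimated without any cancellation. In the third step we prove a sharp bound for $Q$ by means of products of reproducing kernels \cite{Aronszajn}. This tool was applied to sharp inequalities by Burbea \cite{Burbea}, and it is close to the Cauchy-Schwarz argument in \cite{Foschi}.

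\subsection{Organization of the paper}
Section~\ref{sec:dual} sets up the dual variational problem and its symmetries. Sections~\ref{sec:refl}, \ref{sec:even} and \ref{sec:Q} contain the three steps just described. In Section~\ref{sec:exist} we find maximizers of the critical dual problem in every dimension. The results stated above are deduced in Section~\ref{sec:proofs}.

\section{The dual variational framework}\label{sec:dual}

In this section $N\ge2$ is arbitrary. Finite sums of elements of the spaces $H_{k,l}$ are called {\em polynomials}. Regularization by the heat semigroup of $\Delta+\partial_{tt}$ shows that the polynomials in $\cR^r$ are dense in $\cR^r$ for $1<r<\infty$. Hence the annihilator of $\cR^r$ in $L^{r'}(X)$ consists of the distributional solutions of $Lu=0$. We always write $j:=k+\rho$. This is the eigenvalue of $D:=(\rho^2-\Delta)^{1/2}$ on spherical harmonics of degree $k$.

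\subsection{Conformal transformations}
The group $G$ acts on $X$ by $\gamma\cdot z:=\Omega_\gamma(z)\gamma z$. This map is conformal with factor $\Omega_\gamma$, its Jacobian is $\Omega_\gamma^{N+1}$, and $\Omega_{\gamma\gamma'}(z)=\Omega_\gamma(\gamma'\cdot z)\Omega_{\gamma'}(z)$. The operators
$$
 U_\gamma u(z):=\Omega_\gamma(z)^{\rho}u(\gamma\cdot z),\qquad V_\gamma h(z):=\Omega_\gamma(z)^{\rho+2}h(\gamma\cdot z)
$$
are therefore isometries of $L^{p_*}(X)$ and $L^{r_*}(X)$, respectively, and $\skp{U_\gamma u}{V_\gamma h}=\skp uh$. The conformal covariance of $L$ states that $LU_\gamma=V_\gamma L$, see e.g.\ \cite{KO}. Since $B(Lu)=\skp{Lu}{u}$ for smooth $u$, it follows by density that
\begin{equation}\label{eq:inv}
 V_\gamma\cR^{r_*}=\cR^{r_*}\qquad\text{and}\qquad B(V_\gamma h)=B(h)\quad\text{for }h\in\cR^{r_*}.
\end{equation}

In the operator norm we have $\|\gamma^{-1}\|=\|\gamma\|$, and so $|\log\Omega_\gamma|\le\log\|\gamma\|$. If $\|\gamma_n\|\to\infty$, then a subsequence of $\gamma_n/\|\gamma_n\|$ converges to a nonzero matrix, whose kernel meets $X$ in a null set. Consequently,
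\begin{equation}\label{eq:diverge}
 \frac{\log\Omega_\gamma}{\log\|\gamma\|}\to-1\ \text{ in measure},\qquad V_\gamma h\wto0\ \text{ in }L^{r_*}(X)\qquad\text{as }\|\gamma\|\to\infty.
\end{equation}
The second assertion follows from the first one for bounded $h$, and then for all $h\in L^{r_*}(X)$ by density.

\subsection{The Penrose map}\label{sec:penrose}
For $\xi\in X$ let $X_\xi:=\{z\in X:[\xi,z]>0\}$. Up to a null set, $X$ is the disjoint union of $X_\xi$ and $X_{-\xi}=-X_\xi$. Here $-z=(-x,t+\pi)$. We fix $\xi_0:=(e_{N+1},\pi)$, so that $[\xi_0,z]=\cos\theta+\cos t$ with $\theta:=\dist(x,e_{N+1})$. The Penrose map
$$
 \Psi(Y):=\Omega(Y)\,\mathbf n(Y),\qquad \mathbf n(Y):=\Bigl(y,\frac{1-q(Y)}2,\frac{1+q(Y)}2,s\Bigr),
$$
is a conformal diffeomorphism from $\R^N\times\R$ onto $X_{\xi_0}$. With $\mathsf v:=2\pi|\bS^N|$, it satisfies
\begin{equation}\label{eq:penrose}
 [\Psi(Y),\Psi(Y')]=-\tfrac12\Omega(Y)\Omega(Y')\,q(Y-Y'),\qquad dz=\mathsf v^{-1}\Omega^{N+1}dY .
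\end{equation}
Under $\Psi$, the similarities correspond to the elements of $G$ which preserve the ray through $\xi_0$.

On the cylinder $\bS^N\times\R$ we shall use the integer-valued function
$$
 \nu(x,t):=\Bigl\lfloor\frac{t+\theta+\pi}{2\pi}\Bigr\rfloor+\Bigl\lfloor\frac{t-\theta+\pi}{2\pi}\Bigr\rfloor .
$$
Since $\theta$ is $1$-Lipschitz and $\cos\theta+\cos t=2\cos\frac{t+\theta}2\cos\frac{t-\theta}2$, we have
\begin{equation}\label{eq:nu}
 \begin{gathered}
 \nu(x,t)\ge\nu(x',t')\quad\text{if }t-t'\ge\dist(x,x'),\\
 \nu(-x,t+\pi)=\nu(x,t)+1,\qquad \sgn[\xi_0,\cdot]=(-1)^\nu\ \text{ a.e.}
 \end{gathered}
\end{equation}
Up to a null set, $\{\nu=0\}$ is the lift $\{|t|+\theta<\pi\}$ of $X_{\xi_0}$, and there $t=\arctan(s+|y|)+\arctan(s-|y|)$. If $\varphi\in L^2(\bS^N)$ and $u=e^{itD}D^{-1/2}\varphi$, then $\Omega^\rho\,(u\circ\Psi)$ solves the free wave equation, and the norm of its data in $\dot H^{1/2}\times\dot H^{-1/2}(\R^N)$ is a fixed multiple of $\|\varphi\|_{L^2}$, see \cite[Section 3]{Negro}. The estimate of Strichartz \cite{Str77}, applied on finitely many level sets of $\nu$, thus gives
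\begin{equation}\label{eq:str}
 \|e^{itD}D^{-1/2}\varphi\|_{L^{p_*}(\bS^N\times[0,2\pi])}\le C\|\varphi\|_{L^2(\bS^N)}.
\end{equation}

\subsection{The inverse of the wave operator}
For $h\in L^2(X)$ we define
\begin{equation}\label{eq:defK}
 Kh(t):=\int_0^{2\pi}\chi(\tau)\frac{\sin(\tau D)}{D}h(t-\tau)\,d\tau,\qquad
 \chi(\tau):=\begin{cases}\frac12,&N\text{ even},\\ \frac{\pi-\tau}{2\pi},&N\text{ odd}.\end{cases}
\end{equation}
An integration shows that $K$ acts on $H_{k,l}$ as multiplication by $(j^2-l^2)^{-1}$ if $|l|\ne j$, and by $(4j^2)^{-1}$ if $|l|=j$. We may therefore put $B(h):=\skp{Kh}{h}$ for all real $h\in L^2(X)$. We also set
$$
 |h|_*:=\sup_I\Bigl\|\int_Ie^{-itD}D^{-1/2}h(t)\,dt\Bigr\|_{L^2(\bS^N)},
$$
where $I$ runs through the subintervals of $[0,2\pi]$. By \eqref{eq:str} and duality, $|h|_*\le C\|h\|_{r_*}$.

\begin{lem}\label{lem:K}
The operator $K$ is bounded from $L^{r_*}(X)$ to $L^{p_*}(X)$, and it is compact from $L^r(X)$ to $L^{r'}(X)$ if $r_*<r\le2$. Moreover,
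\begin{equation}\label{eq:refined}
 |B(h)|\le C\|h\|_{r_*}^{r_*}\,|h|_*^{2-r_*}\qquad\text{for real }h\in L^{r_*}(X).
\end{equation}
\end{lem}

\begin{proof}
We follow the argument of Christ and Kiselev \cite{CK}. Let $h\in L^2(X)$ be real with $\|h\|_{r_*}=1$. The operator $\chi(\tau)\sin(\tau D)$ is unchanged under $\tau\mapsto2\pi-\tau$, so
$$
 B(h)=\frac1\pi\iint_{0<t'<t<2\pi}\chi(t-t')\Bigl\langle\frac{\sin((t-t')D)}{D}h(t'),h(t)\Bigr\rangle_{L^2(\bS^N)}dt'\,dt .
$$
Choose nested partitions of $[0,2\pi]$ into consecutive intervals $I_{n,1},\dots,I_{n,2^n}$ with $\|h1_{I_{n,i}}\|_{r_*}^{r_*}=2^{-n}$. Up to a set on which the integrand vanishes a.e., the triangle is the disjoint union of the rectangles $I_{n,2i}\times I_{n,2i-1}$. Since $\chi$ is affine and $t1_I(t)=\int_0^{2\pi}1_{I\cap(\tau,2\pi]}(t)\,d\tau$, a rectangle $I\times J$ contributes at most $C|h1_I|_*|h1_J|_*$. As $r_*<2$, we obtain
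$$
 |B(h)|\le C\sum_{n\ge1}2^n\min\{|h|_*,2^{-n/r_*}\}^2\le C|h|_*^{2-r_*}.
$$
Boundedness of $K$ follows by polarization, and \eqref{eq:refined} extends by density. The eigenvalues of $K$ tend to zero as $k+|l|\to\infty$, so $K$ is compact on $L^2(X)$. The remaining claim follows by interpolation of compactness \cite{Kras}.
\end{proof}

\subsection{Dual characterization of ground states}
For $2<p\le p_*$ we put
\begin{equation}\label{eq:S}
 S_p^\pm:=\sup_{h\in\cR^{p'}\setminus\{0\}}\frac{\pm B(h)}{\|h\|_{p'}^2}\ \in(0,\infty),
\end{equation}
where the sign is the one in \eqref{eq:main}.

\begin{prop}\label{prop:dual}
Suppose that $S:=S^\pm_p$ is attained. Then the ground states of \eqref{eq:main} are precisely the functions $u$ such that $\|u\|_p^{p-2}=1/S$ and $|u|^{p-2}u$ is a maximizer in \eqref{eq:S}. In particular, ground states exist.
\end{prop}

\begin{proof}
Let $u\ne0$ be a weak solution and $h:=|u|^{p-2}u$. Then $h\in\cR^{p'}$ and $L(u\mp Kh)=0$. Hence
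$$
 \|u\|_p^p=\skp uh=\pm B(h)\le S\|u\|_p^{2p-2}.
$$
So $\|u\|_p^{p-2}\ge1/S$, with equality exactly if $h$ is a maximizer. Conversely, let $h=|u|^{p-2}u$ be a maximizer, scaled such that $\|u\|_p^{p-2}=1/S$. The Euler-Lagrange equation says that $\pm Kh-u$ annihilates $\cR^{p'}$, and therefore $Lu=\pm h$.
\end{proof}

\section{Reflection at a light cone}\label{sec:refl}

We call $h$ {\em even} or {\em odd} if $h(-z)=h(z)$ or $h(-z)=-h(z)$, respectively. The space $H_{k,l}$ has the parity of $k+l$. For $N\in\{2,3\}$ every element of $\ker L$ is odd, so all real even functions in $L^r(X)$ belong to $\cR^r$. Given $\xi\in X$, we let $h^\xi$ be the even function which agrees with $h$ on $X_\xi$.

\begin{prop}\label{prop:refl}
Let $N\in\{2,3\}$, $h\in\cR^{r_*}$ and $\xi\in X$. Then
$$
 B(h)\le\tfrac12\bigl(B(h^\xi)+B(h^{-\xi})\bigr).
$$
\end{prop}

\begin{proof}
After a rotation and a time translation we have $\xi=\xi_0$. Let $\sigma:=\sgn[\xi_0,\cdot]$, and write $h=f+g$ with $f$ even and $g$ odd. Then $h^{\pm\xi}=f\pm\sigma g$ and $B(h)=B(f)+B(g)$. So we have to show that
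\begin{equation}\label{eq:odd}
 B(g)\le B(\sigma g)\qquad\text{for odd }g\in\cR^{r_*}.
\end{equation}

\textbf{Case 1: $N=2$.} The Legendre polynomials $P_k$ satisfy the classical identity
$$
 \int_{\cos\tau}^1\frac{P_k(\eta)}{\sqrt{2(\eta-\cos\tau)}}\,d\eta=\frac{\sin(j\tau)}{j}\qquad\text{for }0<\tau<2\pi.
$$
Together with the Funk-Hecke formula and \eqref{eq:defK}, it gives
\begin{equation}\label{eq:kernel2}
 B(h)=\sqrt2\,\pi\iint h(z)h(z')\,[z,z']_+^{-1/2}\,dz\,dz',
\end{equation}
where $a_+^{-1/2}$ is understood to vanish for $a\le0$. Since $\ker L=\{0\}$, we may assume by density that $g$ is smooth with compact support in $X_{\xi_0}\cup X_{-\xi_0}$. Put $\tilde g:=\Omega^{5/2}(g\circ\Psi)$. By \eqref{eq:kernel2} and \eqref{eq:penrose}, the difference $B(\sigma g)-B(g)$ is a positive multiple of
$$
 \iint\tilde g(Y)\tilde g(Y')\,q(Y-Y')_+^{-1/2}\,dY\,dY'
 =\frac12\int_{\bS^1}\int_\R\Bigl(\int_{\R^2}\tilde g(y,s+y\cdot e)\,dy\Bigr)^2ds\,de .
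$$
Here we used that $q(y,s)_+^{-1/2}=\frac12\int_{\bS^1}\delta(s-y\cdot e)\,de$, where $de$ is arc length. This proves \eqref{eq:odd}.

\textbf{Case 2: $N=3$.} We show that equality holds in \eqref{eq:odd}, and we may assume that $g$ is a polynomial. For $0<\tau<\pi$ let $\mathsf m_\tau$ be the invariant probability measure on the pairs $(z,z')$ with $t-t'=\dist(x,x')=\tau$. The spherical mean of radius $\tau$ on $\bS^3$ is the operator $\frac{\sin(\tau D)}{D\sin\tau}$. We shift the part $\tau>\pi$ of \eqref{eq:defK} by $\pi$. On $H_{k,l}$, this produces an integral over $(0,\pi)$ with the weight $\chi(\tau)-(-1)^{k+l}\chi(\tau+\pi)$. Hence, for bounded even $f$ and odd $g$,
\begin{align}
 B(f)&=\frac12\int_0^\pi\sin\tau\int f(z)f(z')\,d\mathsf m_\tau\,d\tau,\label{eq:kernel3}\\
 B(g)&=\frac12\int_0^\pi\Bigl(1-\frac{2\tau}\pi\Bigr)\sin\tau\int g(z)g(z')\,d\mathsf m_\tau\,d\tau .\notag
\end{align}
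Lift such a pair $(z,z')$ to the cylinder, with $t-t'=\tau$. Since $\dist(x,-x')=\pi-\tau$, it follows from \eqref{eq:nu} that
$$
 \nu(x',t')\le\nu(x,t)\le\nu(-x',t'+\pi)=\nu(x',t')+1 .
$$
Thus $\sigma(z)\sigma(z')=1-2(\nu(x,t)-\nu(x',t'))$ for $\mathsf m_\tau$-almost every pair. The function $\psi:=\nu-t/\pi$ is bounded and $2\pi$-periodic in $t$, and we have found that
$$
 1-\frac{2\tau}\pi-\sigma(z)\sigma(z')=2\bigl(\psi(z)-\psi(z')\bigr).
$$
Applying \eqref{eq:kernel3} to $\sigma g$, we conclude that
$$
 B(g)-B(\sigma g)=\skp{\psi g}{T_-g-T_+g},\qquad\text{where}\quad T_\pm g(t):=\int_0^\pi\frac{\sin(\tau D)}Dg(t\pm\tau)\,d\tau .
$$
If $g_{k,l}\ne0$, then $j+l$ and $j-l$ are even because $g$ is odd, and they are nonzero because $g\in\cR^{r_*}$. So $\int_0^\pi\sin(j\tau)e^{\pm il\tau}d\tau=0$, and $T_\pm g=0$.
\end{proof}

\section{The sharp inequality for even functions}\label{sec:even}

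In this section and the next one we assume $N\in\{2,3\}$. Let $\phi_1,\dots,\phi_{2N+2}$ denote the functions $x_i\cos t$ and $x_i\sin t$. They are even and satisfy $\sum_\alpha\phi_\alpha^2=1$. For real even $h\in L^{r_*}(X)$ we define
$$
 Q(h):=\frac{\rho^2}{2-r_*}\Bigl(B(h)-\sum_\alpha B(\phi_\alpha h)\Bigr).
$$
The following estimate will be proved in Section~\ref{sec:Q}.

\begin{prop}\label{prop:Q}
Every real even $h\in L^{r_*}(X)$ satisfies $Q(h)\le\|h\|_{r_*}^2$, and equality implies that $h$ is constant.
\end{prop}

Here we deduce from it the even case of Theorem~\ref{thm:sharp}. For $r_*\le r<2$, let $M_r$ be the supremum of $B(h)$ over real even $h$ with $\|h\|_r=1$. Note that $M_r\ge B(1)=\rho^{-2}$. We say that $h$ is {\em $r$-balanced} if $\int_X\phi_\alpha|h|^r\,dz=0$ for all $\alpha$.

\begin{lem}\label{lem:balance}
\begin{itemize}
\item[(i)] If $r_*<r<2$, then $M_r$ is attained, and every maximizer is $r$-balanced.
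\item[(ii)] For every $h\in L^{r_*}(X)$ there is $\gamma\in G$ such that $V_\gamma h$ is $r_*$-balanced.
\end{itemize}
\end{lem}

\begin{proof}
Each $\phi_\alpha$ is a product of two coordinates of $\R^{N+3}$. The hyperbolic rotations $\gamma_\beta\in G$ in the plane of these coordinates satisfy
\begin{equation}\label{eq:boost}
 \Omega_{\gamma_\beta}=1-\beta\phi_\alpha+O(\beta^2)\qquad\text{uniformly as }\beta\to0.
\end{equation}

(i) A maximizer $h$ exists by the compactness in Lemma~\ref{lem:K}. The operators $V_\gamma$ preserve evenness. By \eqref{eq:inv}, the function
$$
 \gamma\mapsto\|V_{\gamma^{-1}}h\|_r^r=\int_X\Omega_\gamma^{(\rho+2)(r_*-r)}|h|^r\,dz
$$
is therefore minimal at the identity. Since $r\ne r_*$, the claim follows from \eqref{eq:boost}.

(ii) Let $h\ne0$. By \eqref{eq:diverge} and dominated convergence, $J(\gamma):=-\int_X|h|^{r_*}\log\Omega_\gamma\,dz$ tends to $+\infty$ as $\|\gamma\|\to\infty$. So $J$ has a minimizer $\hat\gamma$. We have
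$$
 J(\gamma\hat\gamma)-J(\hat\gamma)=-\int_X|V_{\hat\gamma^{-1}}h|^{r_*}\log\Omega_\gamma\,dz,
$$
and \eqref{eq:boost} shows that $V_{\hat\gamma^{-1}}h$ is $r_*$-balanced.
\end{proof}

\begin{lem}\label{lem:second}
Let $r_*\le r<2$, and let $h$ be an $r$-balanced maximizer for $M_r$. Then
$$
 \rho^2M_r\le\frac{2-r_*}{2-r}\,Q(h).
$$
\end{lem}

\begin{proof}
As $\eps\to0$, we have
$$
 B(h\pm\eps\phi_\alpha h)\le M_r\Bigl(\int_X(1\pm\eps\phi_\alpha)^r|h|^r\,dz\Bigr)^{2/r}
 =M_r\Bigl(1+(r-1)\eps^2\int_X\phi_\alpha^2|h|^r\,dz\Bigr)+O(\eps^3).
$$
Adding the two inequalities gives $B(\phi_\alpha h)\le(r-1)M_r\int_X\phi_\alpha^2|h|^r\,dz$. We sum over $\alpha$ and obtain $B(h)-\sum_\alpha B(\phi_\alpha h)\ge(2-r)M_r$.
\end{proof}

\begin{prop}\label{prop:even}
Theorem~\ref{thm:sharp} holds for even $h$.
\end{prop}

\begin{proof}
Let $r_*<r<2$. Since $\|\cdot\|_{r_*}\le\|\cdot\|_r$, Lemmas~\ref{lem:balance}(i) and \ref{lem:second} and Proposition~\ref{prop:Q} give $\rho^2M_r\le\frac{2-r_*}{2-r}$. Letting $r\to r_*$, we get \eqref{eq:sharp} for bounded even $h$, and then for all even $h$ by density.

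By \eqref{eq:inv}, equality holds for $V_\gamma1=\Omega_\gamma^{\rho+2}$. Conversely, suppose that $h$ is even with $\rho^2B(h)=\|h\|_{r_*}=1$, and choose $\gamma$ by Lemma~\ref{lem:balance}(ii). Then $Q(V_\gamma h)\ge1$ by Lemma~\ref{lem:second}, so $V_\gamma h$ is constant by Proposition~\ref{prop:Q}.
\end{proof}

\section{On the form $Q$}\label{sec:Q}

This section contains the proof of Proposition~\ref{prop:Q}. We compute the eigenvalues of $Q$, discard the negative ones, and estimate the rest by duality.

\subsection{The eigenvalues of $Q$}
For $k+l$ even we write
$$
 a:=j-l,\qquad b:=j+l,\qquad P(a):=a(a^2-4).
$$
Both $a$ and $b$ lie in $\rho+2\Z$, so they are not zeros of $P$.

\begin{lem}\label{lem:kappa}
For real even $h\in L^2(X)$ we have $Q(h)=\sum\kappa_{k,l}\|h_{k,l}\|_2^2$, where
\begin{equation}\label{eq:kappa}
 \kappa_{k,l}=-\frac{\rho^2(\rho+2)}{2j}\Bigl(\frac{1+(1-\rho)a/b}{P(a)}+\frac{1+(1-\rho)b/a}{P(b)}\Bigr).
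\end{equation}
\end{lem}

\begin{proof}
The operator $\sum_\alpha\phi_\alpha K\phi_\alpha=\frac12\sum_{i,\pm}x_ie^{\mp it}Kx_ie^{\pm it}$ commutes with rotations and time translations, so it acts on $H_{k,l}$ as a scalar. Let $Y$ be a normalized spherical harmonic of degree $k$. Then $x_iY=Y_i^++Y_i^-$ with harmonics $Y_i^\pm$ of degree $k\pm1$. Put $c_\pm:=\sum_i\|Y_i^\pm\|_2^2$. From $\sum_ix_i^2=1$ and $\sum_i|\nabla x_i|^2=N$ we get
$$
 c_++c_-=1,\qquad c_+(j+1)^2+c_-(j-1)^2=j^2+N,
$$
and so $c_\pm=\frac{j\pm\rho}{2j}$. The scalar is therefore the sum of $\frac1{4jb}\bigl(\frac{j+\rho}{a+2}+\frac{j-\rho}{a-2}\bigr)$ and of the same term with $a$ and $b$ interchanged. Using $2j=a+b$, we find
$$
 \frac1{2ab}-\frac1{4jb}\Bigl(\frac{j+\rho}{a+2}+\frac{j-\rho}{a-2}\Bigr)=\frac{\rho a-2j}{jbP(a)}=-\frac{1+(1-\rho)a/b}{jP(a)} .
$$
Since $K$ acts as $\frac1{ab}$ and $2-r_*=\frac2{\rho+2}$, this gives \eqref{eq:kappa}.
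\end{proof}

\begin{rem}\label{rem:FL}
The argument of \cite{FL12} would require $Q\le\rho^2B$. This fails. For $N=3$ and $(k,l)=(0,4)$, the eigenvalue of $Q$ is $\frac3{35}$ and that of $B$ is $-\frac1{15}$.
\end{rem}

We have $\kappa_{0,0}=1$ and $\kappa_{k,-l}=\kappa_{k,l}$. If $0\le l<k$, then $b\ge a>2$ and hence $\kappa_{k,l}<0$. The remaining pairs with $l\ge0$ are of the form $l=k+2m$ with $m\in\N_0$, and then $a=\rho-2m$. From now on we index them by $\mu=(k,m)\in\N_0^2$, and we write $H_\mu$, $h_\mu$, $\kappa_\mu$ for $H_{k,k+2m}$, $h_{k,k+2m}$, $\kappa_{k,k+2m}$. If $\mu\ne0$, then $l>0$ and $b\ge\rho+2$.

\subsection{Products of reproducing kernels}
A {\em weight} is a family $w=(w_\mu)_{\mu\in\N_0^2}$ of nonnegative numbers. For a polynomial $F=\sum_\mu F_\mu$ with $F_\mu\in H_\mu$ we put
$$
 \|F\|_w^2:=\sum_\mu\frac{\|F_\mu\|_2^2}{w_\mu}\in[0,\infty],\qquad\text{with the convention }\tfrac00=0.
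$$
Let $Z_k(x\cdot x')$ be the kernel of the projection onto spherical harmonics of degree $k$. We identify $w$ with the formal power series
$$
 W(\zeta,\eta):=\sum_{k,m}w_{(k,m)}\,\zeta^{k+2m}Z_k(\eta),
$$
and we call the $w_\mu$ the {\em coefficients} of $W$. A product $Z_kZ_{k'}$ is a nonnegative combination of $Z_{k+k'},Z_{k+k'-2},\dots$. Hence $W^n$ corresponds to a weight, which we denote by $w^{(n)}$. The next lemma is a case of Aronszajn's product theorem \cite{Aronszajn}.

\begin{lem}\label{lem:product}
We have $\|F^n\|_{w^{(n)}}\le\|F\|_w^n$ for $n\in\N$.
\end{lem}

\begin{proof}
Assume $\|F\|_w<\infty$. For each $\mu$ with $w_\mu>0$, multiply an orthonormal basis of $H_\mu$ by $\sqrt{w_\mu}$, and let $(e_i)$ be the collection of these functions. Then $F=\sum c_ie_i$ with $\sum|c_i|^2=\|F\|_w^2$, and $\sum e_i(z)\overline{e_i(z')}=W(e^{i(t-t')},x\cdot x')$ as formal series. For a polynomial $g$, the Cauchy-Schwarz inequality gives
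$$
 |\skp{F^n}{g}|^2\le\|F\|_w^{2n}\sum_{i_1,\dots,i_n}|\skp{e_{i_1}\cdots e_{i_n}}{g}|^2=\|F\|_w^{2n}\sum_\mu w^{(n)}_\mu\|g_\mu\|_2^2 .
$$
These sums are finite, because all time frequencies are nonnegative and each of them belongs to finitely many $e_i$. The claim follows by duality.
\end{proof}

Let $\Theta:=1-2\zeta\eta+\zeta^2$ and $\Pi:=\Theta^{-\rho}$. The generating function of the Gegenbauer polynomials and the expansion of the Poisson kernel $(1-\zeta^2)\Theta^{-\rho-1}$ read
\begin{equation}\label{eq:series}
 \Pi=\sum_k\frac\rho j\,\zeta^kZ_k,\qquad \Theta^{-\rho-1}=\sum_{k,m}\zeta^{k+2m}Z_k .
\end{equation}
The second series is $\Pi^3$ if $N=2$, and it is $\Pi^2$ if $N=3$. In the latter case, the identity $(\zeta\partial_\zeta+2)\Theta^{-2}=2(1-\zeta^2)\Theta^{-3}$ also gives
\begin{equation}\label{eq:series3}
 \Pi^3=\sum_{k,m}\frac{(m+1)(j+m+1)}2\,\zeta^{k+2m}Z_k\qquad(N=3).
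\end{equation}
We shall derive Proposition~\ref{prop:Q} from the following lemma, which is verified in the next two subsections.

\begin{lem}\label{lem:key}
There are $\eps>0$ and a weight $v$, with $v_0=0$ and $v_\mu\ge2\kappa_\mu$ for $\mu\ne0$, such that
\begin{equation}\label{eq:key}
 \|c+\re F\|_{p_*}^{p_*}\le(c^2+E)^{p_*/2}-\eps E^{p_*/2}
\end{equation}
for all $c\in\R$ and all polynomials $F=\sum_\mu F_\mu$ with $E:=\|F\|_v^2<\infty$.
\end{lem}

\subsection{Verification of Lemma~\ref{lem:key} for $N=2$}
Here $\rho=\frac12$ and $p_*=6$. For $\mu\ne0$ we have $b\ge\frac52$ and
$$
 2\kappa_\mu=\frac1{2j}\cdot\frac54\,\beta_\mu,\qquad \beta_\mu:=-\frac{1+a/(2b)}{P(a)}-\frac{1+b/(2a)}{P(b)} .
$$
If $m=0$, then $a=\frac12$ and $\beta_\mu\le\frac8{15}\cdot\frac{11}{10}<\frac35$. If $m\ge1$, then $d:=-a=2m-\frac12$ is less than $b$, and
$$
 \beta_\mu\le\frac{1-d/(2b)}{P(d)}+\frac1{2d(b^2-4)} .
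$$
For $m=1$ we have $P(d)=-\frac{21}8$, so $\beta_\mu\le-\frac4{21}+\frac4{27}<0$. For $m\ge2$ we get $\beta_\mu\le1/P(d)$, because $d(b^2-4)>b(d^2-4)>0$. Accordingly we put
$$
 R(\zeta):=\frac34+\sum_{m\ge2}\frac{5\,\zeta^{2m}}{4P(2m-\frac12)},
$$
and we let $v$ be the weight with series $W:=R\,\Pi-\frac34$. Then $v_0=0$ and $v_\mu\ge2\kappa_\mu$ for $\mu\ne0$. The telescoping identity
\begin{equation}\label{eq:tele}
 \frac4{P(d)}=\frac1{(d-2)d}-\frac1{d(d+2)}
\end{equation}
shows that $R(1)=\frac34+\frac5{84}=\frac{17}{21}$. By \eqref{eq:series}, all coefficients of $(\frac34+W)^3=R^3\Pi^3$ are at most $R(1)^3$. Comparing binomial expansions, we see that the coefficients of $(1+W)^3$ with $\mu\ne0$ are at most
$$
 \vartheta:=\frac{16}9\Bigl(\frac{17}{21}\Bigr)^3=\frac{78608}{83349}<1 .
$$
The coefficient with $\mu=0$ is $1$, and the mean of $(c+F)^3$ is $c^3$. Lemma~\ref{lem:product}, applied to $c+F$ and the series $1+W$, therefore gives
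$$
 c^6+\vartheta^{-1}\|(c+F)^3-c^3\|_2^2\le(c^2+E)^3 .
$$
It follows that
$$
 \|c+\re F\|_6^6\le\|(c+F)^3\|_2^2\le c^6+\vartheta\bigl((c^2+E)^3-c^6\bigr)\le(c^2+E)^3-(1-\vartheta)E^3,
$$
which is \eqref{eq:key}.

\subsection{Verification of Lemma~\ref{lem:key} for $N=3$}
Now $\rho=1$ and $p_*=4$. For $\mu\ne0$ we have $b\ge3$ and
$$
 2\kappa_\mu=\frac1j\Bigl(\frac3{P(2m-1)}-\frac3{P(b)}\Bigr).
$$
Note that $3/P(-1)=1$ and $3/P(1)=-1$. We put $\omega_0:=1$, $\omega_1:=0$ and $\omega_m:=3/P(2m-1)$ for $m\ge2$, and
$$
 R(\zeta):=\sum_{m\ge0}\omega_m\zeta^{2m}=1+\frac{\zeta^4}5+\frac{\zeta^6}{35}+\frac{\zeta^8}{105}+\dots .
$$
By \eqref{eq:tele}, $R(1)=\frac54$. Let $w$ be the weight with series $W:=R\,\Pi-1$, so that $w_0=0$ and $w_\mu=\omega_m/j\ge2\kappa_\mu$ for $\mu\ne0$. We let $v$ agree with $w$, except that at $\mu=(0,2)$ we keep the exact value
$$
 v_{(0,2)}:=2\kappa_{(0,2)}=\frac15-\frac1{35}=\frac6{35}.
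$$
Thus $v_\mu\le w_\mu\le\frac12$. We claim that, for all $\mu$,
\begin{equation}\label{eq:AB}
 A_\mu:=w^{(2)}_\mu\,\frac{2+3v_\mu}{2-3v_\mu}\le\frac{22}{13}\qquad\text{and}\qquad C_\mu:=w^{(3)}_\mu v_\mu\le\frac{18}{35}.
\end{equation}
Both numbers vanish for $\mu=0$. For $\mu\ne0$ we expand $(R\,\Pi-1)^2$ and $(R\,\Pi-1)^3$, using \eqref{eq:series}, \eqref{eq:series3} and
$$
 R^2=1+\tfrac25\zeta^4+\tfrac2{35}\zeta^6+\dots,\qquad R^3=1+\tfrac35\zeta^4+\dots .
$$
Observe that $\frac53<\frac{22}{13}$ and $\frac12<\frac{18}{35}$.

\smallskip
\textbf{Case $m=0$.} Here $j\ge2$, $v_\mu=\frac1j$, $w^{(2)}_\mu=1-\frac2j$ and $w^{(3)}_\mu=\frac{j+1}2-3+\frac3j$. So
$$
 A_\mu=\frac{(j-2)(2j+3)}{j(2j-3)}\le\frac32,\qquad C_\mu=\frac{(j-2)(j-3)}{2j^2}\le\frac12 .
$$
The first inequality is equivalent to $2j^2-7j+12\ge0$.

\smallskip
\textbf{Case $m=1$.} Here $v_\mu=0$, so $A_\mu=w^{(2)}_\mu=1$ and $C_\mu=0$.

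\smallskip
\textbf{Case $m=2$.} Here
$$
 w^{(2)}_\mu=\frac75-\frac2{5j},\qquad
 w^{(3)}_\mu=\frac{3(j+3)}2+\frac{3(j+1)}{10}-\frac{21}5+\frac3{5j}=\frac{9j+3}5+\frac3{5j}.
$$
For $j=1$ these values are $1$ and $3$, and $v_\mu=\frac6{35}$ gives equality in both parts of \eqref{eq:AB}. For $j\ge2$ we have $v_\mu=\frac1{5j}$, and so
$$
 A_\mu=\frac{(7j-2)(10j+3)}{5j(10j-3)}\le\frac53,\qquad C_\mu=\frac{9+3j^{-1}+3j^{-2}}{25}\le\frac9{20}.
$$
The first inequality is equivalent to $40j^2-78j+18\ge0$.

\smallskip
\textbf{Case $m\ge3$.} We bound $w^{(n)}_\mu$ by the corresponding coefficient of $R^n\Pi^n$, and we use $v_\mu\le\omega_m$. For $m=3$ this gives $A_\mu\le\frac{51}{35}\cdot\frac{73}{67}<\frac53$, and for $m\ge4$ it gives $A_\mu\le\frac{25}{16}\cdot\frac{71}{69}<\frac53$. The series $R^3-1$ starts with $\zeta^4$, and the sum of its Taylor coefficients is $\frac{61}{64}<1$. Hence
$$
 w^{(3)}_\mu\le\frac{(m+1)(j+m+1)+(m-1)(j+m-1)}2=jm+m^2+1\le j(m^2+m+1),
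$$
and therefore
$$
 C_\mu\le\frac{3(m^2+m+1)}{(2m-3)(4m^2-1)}\le\frac{m^2+m+1}{4m^2-1}<\frac12 .
$$
This proves \eqref{eq:AB}.

\smallskip
Now let $c$, $F$ and $E$ be as in Lemma~\ref{lem:key}. Since $F$ has only positive time frequencies, all its powers have mean zero, and
\begin{equation}\label{eq:expand}
 \|c+\re F\|_4^4=c^4+3c^2\|F\|_2^2+3c\re\skp{F^2}{F}+\frac38\|F^2\|_2^2+\frac12\re\skp{F^3}{F}.
\end{equation}
If $v_\mu=0$, then $F_\mu=0$. If $v_\mu>0$, Young's inequality gives
$$
 3|c|\,\|(F^2)_\mu\|_2\|F_\mu\|_2\le c^2\Bigl(\frac2{v_\mu}-3\Bigr)\|F_\mu\|_2^2+\frac{9v_\mu}{4(2-3v_\mu)}\|(F^2)_\mu\|_2^2 .
$$
We insert this into \eqref{eq:expand} and obtain
$$
 \|c+\re F\|_4^4\le c^4+2c^2E+\frac38\sum_\mu\frac{2+3v_\mu}{2-3v_\mu}\|(F^2)_\mu\|_2^2+\frac12\sum_\mu\|(F^3)_\mu\|_2\|F_\mu\|_2 .
$$
By Lemma~\ref{lem:product}, $\|F^n\|_{w^{(n)}}^2\le\|F\|_w^{2n}\le E^n$. In view of \eqref{eq:AB}, the first sum is thus at most $\frac{22}{13}E^2$. By \eqref{eq:AB} and the Cauchy-Schwarz inequality, the second sum is at most
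$$
 \sqrt{18/35}\;\|F^3\|_{w^{(3)}}\|F\|_v\le\sqrt{18/35}\;E^2 .
$$
Hence \eqref{eq:key} holds with $\eps:=\frac{19}{52}-\frac12\sqrt{18/35}$. This number is positive, since $18\cdot26^2=12168$ is less than $35\cdot19^2=12635$.

\subsection{Completion of the proof of Proposition~\ref{prop:Q}}
Let $h\in L^{r_*}(X)$ be real and even, with mean $c$, and let $v$ be the weight from Lemma~\ref{lem:key}. Put $E_\infty:=\sum_\mu v_\mu\|h_\mu\|_2^2$. Since $h$ is real, $\|h_{k,-l}\|_2=\|h_{k,l}\|_2$. We apply Lemma~\ref{lem:kappa} to the heat regularizations of $h$, drop the terms with $|l|<k$, and pass to the limit. This yields
\begin{equation}\label{eq:Qbound}
 Q(h)\le c^2+E_\infty .
\end{equation}
Let $F$ be a finite partial sum of $\sum_\mu v_\mu h_\mu$. Then $E=\|F\|_v^2$ is the corresponding partial sum of $E_\infty$, and $\skp{h}{c+\re F}=c^2+E$. H\"older's inequality and \eqref{eq:key} give
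$$
 (c^2+E)^{p_*}\le\|h\|_{r_*}^{p_*}\bigl((c^2+E)^{p_*/2}-\eps E^{p_*/2}\bigr).
$$
So $E_\infty$ is finite, and the same inequality holds with $E_\infty$ in place of $E$. Therefore $c^2+E_\infty\le\|h\|_{r_*}^2$, with strict inequality unless $E_\infty=0$. Together with \eqref{eq:Qbound}, this shows that $Q(h)\le\|h\|_{r_*}^2$. In the case of equality we have $E_\infty=0$ and $|c|=\|h\|_{r_*}$, so $h$ is constant.\qed

\section{Existence of maximizers at the critical exponent}\label{sec:exist}

In this section $N\ge2$ is arbitrary again. We use the following part of the profile decomposition of Ramos \cite[Theorem 3.1]{Ramos}.

\begin{thm}\label{thm:ramos}
Let $(u_n)$ be solutions of the free wave equation on $\R^N\times\R$ whose data are bounded in $\dot H^{1/2}\times\dot H^{-1/2}$, and let $\eps>0$. Then, along a subsequence,
$$
 u_n=\sum_{i=1}^J\Gamma_n^iu^i+e_n\qquad\text{with}\qquad\limsup_{n\to\infty}\|e_n\|_{L^{p_*}}\le\eps .
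$$
Here $J$ and $u^i\in L^{p_*}(\R^N\times\R)$ do not depend on $n$, and each $\Gamma_n^i$ is an isometry of $L^{p_*}(\R^N\times\R)$ induced by a similarity.
\end{thm}

The next lemma transfers this information from free waves to the form $B$.

\begin{lem}\label{lem:cocompact}
Let $(h_n)$ be bounded in $L^{r_*}(X,\R)$ with $\inf_n|B(h_n)|>0$. Then there are $\gamma_n\in G$ such that a subsequence of $(V_{\gamma_n}h_n)$ has a nonzero weak limit.
\end{lem}

\begin{proof}
We pass to subsequences without further mention. By \eqref{eq:refined}, $|h_n|_*$ is bounded away from zero. So there are intervals $I_n\subset[0,2\pi]$ and unit vectors $\varphi_n\in L^2(\bS^N)$ such that the integral of $h_n\re(e^{itD}D^{-1/2}\varphi_n)$ over $\bS^N\times I_n$ is bounded away from zero. Only finitely many level sets of $\nu$ meet $\bS^N\times[0,2\pi]$, so this remains true after restriction to one of them. Applying a power of the map $(x,t)\mapsto(-x,t+\pi)$ and shifting $I_n$, we may assume that it is $\{\nu=0\}$. The Penrose map then gives
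$$
 \inf_n\Bigl|\int_{\Sigma_n}f_nu_n\,dY\Bigr|>0,\qquad f_n:=\Omega^{\rho+2}(h_n\circ\Psi),\qquad\Sigma_n:=\{Y:t(Y)\in I_n\},
$$
with $(u_n)$ as in Theorem~\ref{thm:ramos}. Since $(f_n)$ is bounded in $L^{r_*}$, that theorem allows us to replace $u_n$ by a single term $\Gamma_nu$. After a change of variables we get
$$
 \inf_n\Bigl|\int\tilde f_n\,1_{\tilde\Sigma_n}u\,dY\Bigr|>0,
$$
where $\tilde f_n=\Omega^{\rho+2}\bigl((V_{\gamma_n}h_n)\circ\Psi\bigr)$ for some $\gamma_n\in G$, and $\tilde\Sigma_n$ is the image of $\Sigma_n$ under a similarity.

The function $t(Y)$ is monotone with respect to the causal order, and similarities preserve or reverse this order. Up to a null set, $\tilde\Sigma_n$ is therefore the region between two graphs $s=g_n^\pm(y)$, where each $g_n^\pm$ is $1$-Lipschitz or identically $+\infty$ or $-\infty$. By the Arzel\`a-Ascoli theorem, $1_{\tilde\Sigma_n}$ converges almost everywhere. So $1_{\tilde\Sigma_n}u$ converges strongly in $L^{p_*}$, and the weak limit of $(\tilde f_n)$ is not zero.
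\end{proof}

\begin{prop}\label{prop:exist}
The suprema $S^+_{p_*}$ and $S^-_{p_*}$ are attained.
\end{prop}

\begin{proof}
We treat $S:=S_{p_*}^+$. For the other sign, replace $B$ by $-B$. We write $r=r_*$ and $\|\cdot\|=\|\cdot\|_{r}$, and we take $h_n\in\cR^r$ with $\|h_n\|=1$ and $B(h_n)\to S$. For a bounded sequence $g=(g_n)$, let $d(g)$ be the supremum of the norms of all weak limits of subsequences of $(V_{\gamma_n}g_n)$, with arbitrary $\gamma_n\in G$.

Starting from $g^0_n:=h_n$ and passing to nested subsequences, we choose operators $T_n^i=V_{\gamma_n^i}$ and functions $h^i\in\cR^r$ such that
$$
 T_n^ig_n^{i-1}\wto h^i,\qquad\|h^i\|\ge\tfrac12d(g^{i-1}),
$$
and we put $f_n^i:=(T_n^i)^{-1}h^i$ and $g_n^i:=g_n^{i-1}-f_n^i$. If $d(g^{i-1})=0$, we stop, and all later $h^i$ are taken to be zero. Since $T^i_ng^i_n\wto0$, it follows from \eqref{eq:inv} and the boundedness of $K$ that
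\begin{equation}\label{eq:split}
 \lim_{n\to\infty}B(g_n^J)=S-\sum_{i\le J}B(h^i).
\end{equation}

We claim that, as long as $h^i\ne0$, the group elements belonging to $T_n^i(T_n^{i'})^{-1}$ tend to infinity for $i'<i$, and that $T_n^{i'}g_n^i\wto0$ for $i'\le i$. Suppose that this holds for $i-1$. If those elements converged along a subsequence, then $T_n^{i'}g_n^{i-1}\wto0$ would imply $h^i=0$. This proves the first assertion for $i$, and the second one follows from \eqref{eq:diverge}.

Using \eqref{eq:diverge} again, we get $T_n^ih_n\wto h^i$ and $\int_X|f_n^i||f_n^{i'}|^{r-1}dz\to0$ for $i\ne i'$. With $s_J:=\sum_{i\le J}\|h^i\|^r$ and $\psi_n:=\sum_{i\le J}|f_n^i|^{r-2}f_n^i$, we thus have
$$
 \Bigl\|\sum_{i\le J}f_n^i\Bigr\|^r\to s_J,\qquad\|\psi_n\|_{p_*}^{p_*}\to s_J,\qquad\skp{h_n}{\psi_n}\to s_J .
$$
H\"older's inequality gives $s_J\le1$. Hence $\limsup_n\|g_n^J\|\le2$, and $d(g^J)\le2\|h^{J+1}\|\to0$ as $J\to\infty$.

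Fix a Sobolev space $\mathcal H$ of negative order into which $L^r(X)$ embeds compactly. Then
$$
 \limsup_{n\to\infty}\,\sup_{\gamma\in G}\|V_\gamma g_n^J\|_{\mathcal H}\le Cd(g^J).
$$
So we can choose $n_J$ such that $\hat g_J:=g^J_{n_J}$ satisfies $\|\hat g_J\|\le3$ and $\sup_\gamma\|V_\gamma\hat g_J\|_{\mathcal H}\to0$, and such that $B(\hat g_J)$ differs from the limit \eqref{eq:split} by at most $1/J$. Lemma~\ref{lem:cocompact} implies that $B(\hat g_J)\to0$. Consequently,
$$
 S=\sum_iB(h^i)\le S\sum_i\|h^i\|^2\le S\sum_i\|h^i\|^r\le S .
$$
Thus some $h^i$ is nonzero and satisfies $B(h^i)=S\|h^i\|^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:class}, \ref{thm:sharp}, \ref{thm:exist} and Corollary~\ref{cor:flat}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $h\in\cR^{r_*}$. The function $\xi\mapsto\int_X|h|^{r_*}\sgn[\xi,z]\,dz$ is continuous and odd on the connected space $X$, so it has a zero $\xi$. For every such zero we have $\|h^{\pm\xi}\|_{r_*}=\|h\|_{r_*}$. Hence \eqref{eq:sharp} follows from Propositions~\ref{prop:refl} and~\ref{prop:even}.

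Suppose that equality holds. Then it also holds for $h^\xi$ and $h^{-\xi}$, so these functions are real analytic by Proposition~\ref{prop:even}. Since $X\setminus\{\pm\xi\}$ is connected, there is a further zero $\xi'\ne\pm\xi$, and $h^{\xi'}$ is real analytic as well. The open set $X_{\xi'}$ meets both $X_\xi$ and $X_{-\xi}$. Otherwise it would agree with one of them up to a null set, as all three have measure $\frac12$. This is impossible, because for $\xi=(\xi_1,\xi_2)\in\R^{N+1}\times\R^2$ we have $\int_{X_\xi}z\,dz=(c_1\xi_1,-c_2\xi_2)$ with constants $c_1,c_2>0$. By analyticity, $h^\xi=h^{\xi'}=h^{-\xi}$. So $h$ is even, and Proposition~\ref{prop:even} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:sharp} and H\"older's inequality,
$$
 \rho^2B(h)\le\|h\|_{r_*}^2\le\|h\|_{p'}^2\qquad\text{for }h\in\cR^{p'},
$$
with equality for constants. So $S_p^+=\rho^{-2}$. For $p=p_*$, the maximizers are the nonzero multiples of $\Omega_\gamma^{\rho+2}=(\Omega_\gamma^\rho)^{p_*-1}$. For $p<p_*$, equality in H\"older's inequality requires in addition that $|h|$ is constant, so only the constants remain. Both assertions now follow from Proposition~\ref{prop:dual}, since $\|\Omega_\gamma^\rho\|_{p_*}=1$ and $\frac2{p_*-2}=\rho$.
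\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Let $h$ be the even function with $f=\Omega^{\rho+2}(h\circ\Psi)$, and let $I(f)$ be the left-hand side of \eqref{eq:flat2} or \eqref{eq:flat3}. By \eqref{eq:penrose}, $\|h\|_{r_*}^2=(2/\mathsf v)^{2/r_*}\|f\|_{L^{r_*}}^2$. The kernels in \eqref{eq:kernel2} and \eqref{eq:kernel3} are nonnegative. By monotone convergence and Lemma~\ref{lem:K}, these formulas hold for $h$ with absolutely convergent integrals.

For $N=2$, \eqref{eq:kernel2} and \eqref{eq:penrose} give $B(h)=4\pi\mathsf v^{-2}I(f)$, where $\mathsf v=8\pi^2$. For $N=3$, the variable $\eta=x\cdot x'$ has density $\frac2\pi\sqrt{1-\eta^2}$, so \eqref{eq:kernel3} becomes
$$
 B(h)=\frac{\pi^2}4\iint h(z)h(z')\,\delta([z,z'])\,dz\,dz'=2\pi^2\mathsf v^{-2}I(f),\qquad\mathsf v=4\pi^3 .
$$
Inserting these values into \eqref{eq:sharp} gives the stated constants. Equality holds exactly if $f=c\,|\gamma\mathbf n|^{-\rho-2}$ with $c\in\R$ and $\gamma\in G$. The subgroup $O(N+1)\times O(2)$ preserves the Euclidean norm and is transitive on $X$, so we may assume that $\gamma$ preserves the ray through $\xi_0$. Then $\gamma\mathbf n$ is a constant multiple of $\mathbf n\circ\Lambda$ for a similarity $\Lambda$, and every similarity occurs. Since $|\mathbf n|=\sqrt2/\Omega$, the claim follows.
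\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The supremum $S_p^\pm$ is attained, by Lemma~\ref{lem:K} if $p<p_*$ and by Proposition~\ref{prop:exist} if $p=p_*$. So ground states exist by Proposition~\ref{prop:dual}.

Now let $N\ge4$, and let $u\ne0$ be a weak solution which does not depend on $t$. Since $L^{p'}(\bS^N)\subset H^{-1}(\bS^N)$, we have $u\in H^1(\bS^N)$ and
$$
 \|\nabla u\|_2^2+\rho^2\|u\|_2^2=\pm\|u\|_p^p .
$$
This excludes the defocusing sign. For the focusing sign we use the sharp Sobolev inequality on $\bS^N$ from \cite{BVV,Beckner},
$$
 \|u\|_p^2\le\frac{p-2}N\|\nabla u\|_2^2+\|u\|_2^2\qquad\text{for }2<p\le\frac{2N}{N-2}.
$$
As $\frac{p-2}N\le\frac4{N(N-1)}<\rho^{-2}$, it gives $\|u\|_p^{p-2}\ge\rho^2$. On the other hand $\rho>1$, and the test function $h=\cos t$ shows that $S_p^+\ge(\rho^2-1)^{-1}$. By Proposition~\ref{prop:dual}, every ground state $\tilde u$ satisfies $\|\tilde u\|_p^{p-2}\le\rho^2-1$. Hence $u$ is not a ground state.
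\end{proof}

\end{document}
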